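\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\DeclareMathOperator{\mult}{mult}
\newcommand{\la}{\lambda}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IA}{\mathbb{A}}
\newcommand{\Ch}{\textup{\textsf{Ch}}}
\newcommand{\Pow}{\textup{\textsf{Pow}}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\pd}{\partial}
\newcommand{\pl}[3]{a_{#1}({#2[#3]})}
\swapnumbers
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\title{On geometric complexity theory: Separating multiplicity obstructions from occurrence obstructions by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
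\sloppy
\maketitle

\begin{abstract}
D\"orfler, Ikenmeyer and Panova showed that representation theoretic multiplicities can separate power sums from products of linear forms in situations where occurrences cannot. Their proof combines plethysm identities with extensive computer calculations.
We derive all their multiplicity inequalities, in a sharper form, from one dimension count and one polarization argument. For ternary sextics we also exclude occurrence obstructions without a computer. This gives a proof by hand that multiplicity obstructions are the stronger tool.

Our proof falls short of their full theorem in one assertion: we do not reprove the absence of occurrence obstructions in their second example, quaternary septics.
\end{abstract}

\section{Introduction}
The program of Mulmuley and Sohoni \cite{MS01,MS08} seeks complexity lower bounds by comparing the coordinate rings of two group varieties as representations. One can compare how often an irreducible representation appears, or only whether it appears. The second method fails for the determinant and the padded permanent \cite{IP17,BIP19}. D\"orfler, Ikenmeyer and Panova \cite{DIP} gave the first examples in which the first method succeeds and the second provably fails. Further multiplicity obstructions were constructed in \cite{IK}, but we know of no other proof of the theorem of \cite{DIP}.

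The proof in \cite{DIP} has three parts. It bounds the multiplicity for the Chow variety by a plethysm coefficient, which it compares with a second one through $q$-binomial identities. It finds the multiplicities for sums of four powers by computer. Finally, it finds the generators of two semigroups by computer and evaluates a tableau function for each generator.

We replace the first two parts by three short lemmas, which also give exact values and allow fewer powers. For ternary sextics we replace the third part by a small table and a few classical concomitants, evaluated at forms with very few terms. We have not found such an argument for quaternary septics, see Remark~\ref{rem:scope}.

Several ingredients are known. The semigroup reduction is from \cite{DIP}, whose list of generators guided our choice of concomitants but is not used in the proofs. The equation detected in Lemma~\ref{lem:chow} is one of Brill's, whose types were determined in \cite{Gua}. Relations among multisymmetric polynomials are studied in \cite{Vac,DP}. The polarization in Lemma~\ref{lem:pow} refines the idea of \cite[Prop.~3.2]{BIP19}. The degree bound in Lemma~\ref{lem:noeq} was known through a computer calculation \cite{MN} combined with \cite{McK}, and \cite{CIM} extends it to degree 5. We prove it directly. Tables of concomitants of the sextic up to degree 4 go back to Foulkes \cite{Fou}.

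\section{Representation theoretic obstructions}
Let $\IA_m^n=\IC[x_1,\dots,x_m]_n$. The Chow variety $\Ch_m^n\subseteq\IA_m^n$ consists of the products of $n$ linear forms. The variety $\Pow_{m,k}^n$ is the closure of the set of sums of $k$ $n$-th powers of linear forms.

Give the coefficient of $x^\alpha$ the weight $\alpha$. A \emph{highest weight vector} is a polynomial on $\IA_m^n$ that is homogeneous for this weight and invariant under the substitutions $x_i\mapsto x_i+tx_j$, $i<j$. Those of degree $d$ and weight $\la$ form a space whose dimension is the plethysm coefficient $\pl\la dn$. Their restrictions to a $\GL_m$-variety $Z$ form a space of dimension $\mult_\la(\IC[Z]_d)$.

If $\mult_\la(\IC[\Ch_m^n]_d)<\mult_\la(\IC[\Pow_{m,k}^n]_d)$, then $\Pow_{m,k}^n\not\subseteq\Ch_m^n$, and $\la$ is called a \emph{multiplicity obstruction}. It is an \emph{occurrence obstruction} if moreover the smaller number is zero.

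\begin{theorem}[Main Theorem]\label{thm:main}
~\\\textup{(1)} Let $m\ge3$, $n\ge2$, $d=n+1$ and $\la=(n^2-2,n,2)$. If $k\ge n+1$ or $k\ge\max\{4,\frac{n+1}2\}$, then
\[
\mult_\la(\IC[\Ch_m^n]_d)+1=\mult_\la(\IC[\Pow_{m,k}^n]_d)=\pl\la dn .
\]
\textup{(2)} For $k=4$ the two multiplicities are $7<8$ if $n=6$, and $10<11$ if $n=7$.

\noindent\textup{(3)} Let $\mu$ be a partition with at most three parts and let $d$ be arbitrary. If $\pl\mu d6>0$, then $\mult_\mu(\IC[\Ch_3^6]_d)>0$. Hence no occurrence obstruction shows $\Pow_{3,k}^6\not\subseteq\Ch_3^6$, for any $k$.
\end{theorem}

\begin{remark}\label{rem:scope}
This contains part (1) of the main theorem of \cite{DIP}, all of its part (2a), and the multiplicity statement of its part (2b). That theorem also asserts the analogue of (3) for $\Ch_4^7$. \emph{We do not prove this assertion.} It still rests on the computer verification of 948 generators in \cite{DIP}.
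\end{remark}

\section{Proof of the main theorem}
A highest weight vector whose weight has three parts involves only the coefficients of monomials in $x_1,x_2,x_3$. Setting the other variables to zero maps each of our varieties onto its version for $m=3$. So let $m=3$ and call the variables $x,y,z$. Write
\[
f=\sum_{j=0}^n f_j(y,z)\,x^{n-j}=\sum_{i+j\le n}c_{ij}\,x^{n-i-j}y^iz^j .
\]
We set $f_0=1$ and give $c_{ij}$ the weight $(i,j)$. Let $W(r,s)$ be the space of polynomials of weight $(r,s)$ that are invariant under $x\mapsto x+ty$ and $y\mapsto y+tz$. Its elements of degree at most $d$ correspond to the highest weight vectors of degree $d$ and weight $(nd-r-s,r,s)$.

The substitution $x\mapsto x-f_1/n$ removes $f_1$. So restriction to $f_1=0$ identifies $W(r,s)$ with the $\GL_2$ highest weight vectors of weight $(r,s)$ in the coefficients of $f_2,\dots,f_n$. This is the familiar description of stable plethysm coefficients, cf.\ \cite{Man}. In the next three lemmas $n,d,k,\la$ are as in Theorem~\ref{thm:main}(1).

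\begin{lemma}\label{lem:dim}
Every element of $W(n,2)$ has degree at most $n+1$, so $\pl\la dn=\dim W(n,2)$. This number is $8$ for $n=6$ and $11$ for $n=7$.
\end{lemma}
\begin{proof}
The only monomial of weight $(n,2)$ and degree greater than $n+1$ is $c_{10}^nc_{01}^2$. The substitution $y\mapsto y+tz$ preserves degrees and does not fix this monomial, so it cannot appear.

The dimension is the number of monomials of weight $(n,2)$ in the $c_{ij}$ with $2\le i+j\le n$, minus the number of those of weight $(n+1,1)$. Sort the monomials by the partition of $n+2$ formed by the values $i+j$. A partition with $s$ different parts, $t$ of which are repeated, contributes $(s+\binom s2+t)-s$. For $n=6$ the partitions $62,53,44,422,332,2222$ give $1+1+1+2+2+1$. For $n=7$ the partitions $72,63,54,522,432,333,3222$ give $1+1+1+2+3+1+2$.
\end{proof}

\begin{lemma}\label{lem:chow}
The elements of $W(n,2)$ that vanish on $\Ch_3^n$ form a one-dimensional space.
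\end{lemma}
\begin{proof}
Allow variables $c_{ij}$ for all $i+j\ge1$, and send $c_{ij}$ to the coefficient of $y^iz^j$ in $\prod_{l=1}^{n+2}(1+p_ly+q_lz)$. For $r+s\le n+2$ this is an isomorphism from the polynomials of weight $(r,s)$ to the polynomials of bidegree $(r,s)$ that are symmetric in the pairs $(p_l,q_l)$. Indeed, taking the logarithm is a triangular change from the $c_{ij}$ to the power sums, and the products of power sums are triangular in the basis of monomial symmetric functions.

Now set the last two pairs to zero. The kernel is spanned by the monomial symmetric functions involving more than $n$ pairs. It is also the direct sum of the equations of $\Ch_3^n\cap\{f_0=1\}$ and the span of the monomials having a factor $c_{ij}$ with $i+j>n$. We count:
\[
\begin{array}{c|c|l|c}
\text{weight}&\text{dimension of kernel}&\text{monomials with such a factor}&\text{equations}\\\hline
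(n,2)&4&c_{n,2},\ c_{n-1,2}c_{10},\ c_{n,1}c_{01}&1\\
(n-1,2)&1&c_{n-1,2}&0\\
(n+1,1)&3&c_{n+1,1},\ c_{n,1}c_{10},\ c_{n+1,0}c_{01}&0
\end{array}
\]
For example, in the first row either all $n+2$ pairs occur, or $n+1$ pairs occur and one of them carries $p^2$, $pq$ or $q^2$. The two raising operators send the equation of weight $(n,2)$ to equations of the other two weights, hence to zero. So it lies in $W(n,2)$.
\end{proof}

\begin{lemma}\label{lem:pow}
No nonzero $P\in W(n,2)$ vanishes on $\Pow_{3,k}^n$.
\end{lemma}
\begin{proof}
Suppose that $P$ vanishes there. Evaluate it at $x^n+\sum_{i=1}^{k-1}t_i((x+\ell_i)^n-x^n)$, where the $\ell_i$ are linear forms in $y,z$. The coefficient of $t_1\cdots t_j$ is the polarization of the degree $j$ part of $P$. The forms $(x+\ell)^n-x^n$ span $\{f_0=0\}$, so every monomial of $P$ has degree at least $k$.

Now restrict to $f_1=0$, where all variables have $i+j\ge2$. If $k\ge n+1$, then $2k>n+2$ and no monomial is left. Otherwise $n\ge4$, $k\ge4$ and $2k+1\ge n+2$, so only $f_2$ and $f_3$ can appear. Thus $P$ depends only on the cubic $\pd_x^{n-3}f$, and it vanishes when this cubic is a sum of four cubes. Such sums are dense, because the tangent spaces at the cubes of $x,y,z,x+y+z$ span all cubics. So $P=0$.
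\end{proof}

These three lemmas prove parts (1) and (2).

\subsection*{No occurrence obstructions}
From now on $n=6$. We encode a partition $\mu$ of $6d$ by the triple $(a,b;d)$ with $a=\mu_1-\mu_2$ and $b=\mu_2-\mu_3$. Thus $a\equiv b\pmod 3$ and $\mu_3=2d-(a+2b)/3$. Let $\Sigma$ be the set of triples with $\mult_\mu(\IC[\Ch_3^6]_d)>0$. It is closed under addition, since highest weight vectors can be multiplied and $\Ch_3^6$ is irreducible.

\begin{lemma}\label{lem:noeq}
If $\pl\mu d6>0$ and either $\mu_3\le1$ or $d\le4$, then $(a,b;d)\in\Sigma$.
\end{lemma}
\begin{proof}
If $\mu_3\le1$, a highest weight vector involves only the parts of $f$ of degree $0$ and $1$ in $z$. For $f=\prod_i(\ell_i(x,y)+t_iz)$ these are an arbitrary squarefree sextic and an arbitrary quintic. So it does not vanish on $\Ch_3^6$.

Next let $G\ne0$ be a homogeneous equation of $\Ch_3^6$ of least degree, and suppose that this degree is at most 4. Singular conics are products of linear forms. So for conics $q$ we have
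\[
G(q\,\ell_3\cdots\ell_6)=\det(q)\,G'(q;\ell_3,\dots,\ell_6),
\]
where $G'$ is symmetric in the $\ell_i$ and has degree at most 1 in $q$. Fix $\ell_5,\ell_6$, let $\ell_i=x+t_iy$ for $i\le4$, and put $c(t_1,t_2;t_3,t_4)=G'(\ell_1\ell_2;\ell_3,\dots,\ell_6)$. The derivative of $G$ at $\ell_1\cdots\ell_6$ in the direction $z^2\ell_3\cdots\ell_6$ is $-\frac14(t_1-t_2)^2c$. The cyclic sum of $(t_1-t_2)\ell_3$ over the indices $1,2,3$ is zero. Hence
\begin{equation}\label{eq:cyc}
(t_1-t_2)^3c(t_1,t_2;t_3,t_4)+(t_2-t_3)^3c(t_2,t_3;t_1,t_4)+(t_3-t_1)^3c(t_3,t_1;t_2,t_4)=0 .
\end{equation}
The terms of lowest order at $t_1=t_2=t_3$ give $c(t_3,t_3;t_3,t_4)=0$. Since $c$ is symmetric in both pairs of arguments and affine in $t_1$, it follows that
\[
c=\gamma(t_3,t_4)\big((t_1-t_3)(t_2-t_4)+(t_1-t_4)(t_2-t_3)\big)
\]
for a symmetric polynomial $\gamma$. With $t_1=t_4$ and $s_i=t_i-t_4$, equation \eqref{eq:cyc} becomes
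\[
s_2^3\gamma(t_3,t_4)-s_3^3\gamma(t_2,t_4)+2(s_2-s_3)^3\gamma(t_4,t_4)=0 .
\]
The coefficient of $s_2^2s_3$ gives $\gamma(t_4,t_4)=0$. So $\gamma(t_3,t_4)/(t_3-t_4)^3$ does not depend on $t_3$. It is also antisymmetric, so $c=0$.

The coordinates were arbitrary, so $G'(\ell_i\ell_j;\ell_3,\dots,\ell_6)=0$ for $3\le i<j\le6$. For general $\ell_i$ these six products span the conics, so $G'=0$. Therefore the differential of $G$ at a general $f=\ell_1\cdots\ell_6$ kills $qf/(\ell_i\ell_j)$ for all $q$ and all $i<j$. The fifteen forms $f/(\ell_i\ell_j)$ are a basis of the quartics, as one sees by evaluating at the fifteen nodes of $f$. So all partial derivatives of $G$ vanish on $\Ch_3^6$, contrary to the choice of $G$.
\end{proof}

For $d\ge3$ and $\mu_3\ge2$, call $(a,b;d)$ \emph{exceptional} if $\mu_2=\mu_3=3$ or if it appears in this list:
\[
\begin{array}{l|l}
d=3&(1,1),(3,0),(0,3),(4,1),(1,4),(5,2),(2,5),(7,1),(10,1)\\
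d=4&(1,1),(3,0),(0,3),(9,0),(0,9)\\
d=5&(3,0),(0,3),(15,0)
\end{array}
\]
The following two propositions are proved in Sections~\ref{sec:pleth} and~\ref{sec:conc}.

\begin{proposition}\label{pro:pleth}
Exceptional triples have $\pl\mu d6=0$. All other triples with $d\in\{3,4\}$ and $\mu_3\ge2$ have $\pl\mu d6>0$, and so do $(5,5;3)$ and $(3,6;3)$.
\end{proposition}

\begin{proposition}\label{pro:list}
The following triples lie in $\Sigma$.
\[
\begin{array}{l|l}
d=5&(0,0),(1,1),(2,2),(3,3),(4,4),(5,5),(4,1),(1,4),(5,2),(2,5),\\
&(6,3),(3,6),(7,1),(1,7),(9,0),(0,9),(4,7),(5,8),(1,10),(2,11)\\
d=6&(1,1),(3,0),(0,3),(4,1),(1,4),(5,2),(2,5),(1,7),(9,0),(0,9),(0,15),(21,0)\\
d=7&(1,1),(3,0),(0,3),(0,9)\\
d=8&(3,0),(0,3)
\end{array}
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
By Lemma~\ref{lem:noeq} and Proposition~\ref{pro:pleth}, it suffices to show that every non-exceptional triple with $d\ge3$ and $\mu_3\ge2$ lies in $\Sigma$. They also give this for $d\le4$. We use induction on $d\ge5$ and subtract an element of $\Sigma$:
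\[
(6,0;1)\ \text{ if } a\ge6,\qquad (0,6;2)\ \text{ if } a\le5<b,\qquad (0,0;3)\ \text{ if } a,b\le5<d .
\]
The remainder again has $d\ge3$ and $\mu_3\ge2$, or it is $(5,5;3)\in\Sigma$. So we are done unless the remainder is exceptional, or $d=5$ and $a,b\le5$.

A remainder with $\mu_2=\mu_3=3$ arises only from an exceptional triple. Going through the list of the other exceptional triples leaves those of Proposition~\ref{pro:list} and four more. These are $(6,9;5)=(6,3;3)+(0,6;2)$, and the sums of $(0,0;3)$ with $(6,3;3)$, $(3,6;3)$ and $(3,6;4)$.
\end{proof}

\section{Plethysm coefficients}\label{sec:pleth}
Let $\varepsilon_k(t)=1$ if $t$ is a nonnegative multiple of $k$, and $\varepsilon_k(t)=0$ otherwise. Newton's identity $dh_d=\sum_kp_kh_{d-k}$ and the bialternant formula for Schur polynomials in three variables give
\begin{equation}\label{eq:rec}
d\,\pl\mu d6=\sum_{k=1}^d\ \sum_{\nu}\pl\nu{(d-k)}6\,\det\big[\varepsilon_k(\mu_i-i-\nu_j+j)\big]_{i,j=1}^3 .
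\end{equation}
For $k=1$ the determinant is Pieri's rule. In degree 2 the constituents are $(12),(10,2),(8,4),(6,6)$, each once. Then \eqref{eq:rec} yields the following values of $\pl\mu d6$, where each row lists $\mu_2=\mu_3,\mu_3+1,\dots$
\[
\begin{array}{c|l|l}
\mu_3&d=3&d=4\\\hline
0&1\ 0\ 1\ 1\ 1\ 1\ 2\ 0\ 1\ 0&\text{not needed}\\
1&0\ 0\ 0\ 1\ 0\ 1\ 1\ 0&\text{not needed}\\
2&1\ 0\ 1\ 1\ 1\ 0\ 1&1\ 1\ 2\ 2\ 4\ 3\ 4\ 2\ 3\ 0\\
3&0\ 0\ 0\ 1\ 0&0\ 1\ 1\ 3\ 2\ 3\ 2\ 1\\
4&1\ 0\ 1\ 0&2\ 1\ 4\ 3\ 4\ 1\ 2\\
5&0\ 0&0\ 2\ 1\ 2\ 1\\
6&1&3\ 1\ 2\ 0\\
7&&0\ 0\\
8&&1
\end{array}
\]
For $d=5$ the five summands of \eqref{eq:rec} are $4,-5,1,0,0$ when $\mu=(12,9,9)$, and $4,-4,0,0,0$ when $\mu=(11,11,8)$. So these two coefficients vanish. The next lemma treats $\mu_2=\mu_3=3$ and $\mu=(20,5,5)$, and completes the proof of Proposition~\ref{pro:pleth}. It also shows $(21,0;6)\in\Sigma$. For binary forms, $(\cdot,\cdot)_k$ denotes the $k$-th transvectant.

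\begin{lemma}\label{lem:tails}
We have $W(3,3)=0$. The space $W(5,5)$ is spanned by a polynomial $U$ of degree exactly $6$ that does not vanish on $\Ch_3^6$.
\end{lemma}
\begin{proof}
We need the $\SL_2$-invariants of $f_2,\dots,f_6$ of total weight 6 and 10. Recall that $S^2(S^j)=\bigoplus_iS^{2j-4i}$ and $S^j(S^2)=\bigoplus_iS^{2j-4i}$. Hence none of the partitions $6,42,33,222$ carries an invariant. Among $64,55,622,532,442,433,4222,3322,22222$ only $532$ does, and it carries only one. So $U=(f_5,f_2f_3)_5$ on $f_1=0$.

Substituting $x\mapsto x-f_1/6$ produces a nonzero multiple of $(f_5,f_1^5)_5$, so $\deg U\ge6$. An invariant of weight $(5,5)$ has degree at most 5 in $f_1$. So terms of degree at least 7 can only belong to the partitions $2221111$, which carries no invariant, and $3211111$. The part of degree 7 is therefore a multiple of $(f_1^5,f_2f_3)_5$. It is the restriction of a highest weight vector to $f_0=0$, so it is invariant under $x\mapsto x+z$. But $(f_1^5,f_2f_3)_5$ vanishes at $x^5y+x^4z^2$ and not at its translate. So $\deg U=6$.

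For $f=\prod_i(x+\ell_i)$ with $\sum_i\ell_i=0$, Newton's formulas show that $U$ is a nonzero multiple of
\[
\sum_i\Big(\sum_j\det(\ell_i,\ell_j)^2\Big)\Big(\sum_j\det(\ell_i,\ell_j)^3\Big).
\]
At $(x+y)^3(x+z)^2(x-3y-2z)$ this equals $-108+576-900\ne0$.
\end{proof}

\section{Hand calculations}\label{sec:conc}
We now prove Proposition~\ref{pro:list} by the classical symbolic method \cite{GY}. Let $\bu=(u,v,w)$ be dual to $\bx=(x,y,z)$, and let $\omega=xu+yv+zw$. The polynomials of bidegree $(a,b)$ in $(\bx,\bu)$, taken modulo $\omega$, form the irreducible $\SL_3$-module $V_{a,b}$ with highest weight vector $x^aw^b$. A \emph{concomitant of type $(a,b;d)$} is an equivariant map $\IA_3^6\to V_{a,b}$ that is homogeneous of degree $d$. A triple lies in $\Sigma$ if and only if some concomitant of that type is nonzero on $\Ch_3^6$. We write $\doteq$ for equality up to a nonzero constant.

Let $\pd_i$ be the gradient with respect to $\bx$ in the $i$-th factor of a product, and $\pd_i'$ the gradient with respect to $\bu$. Put $[123]=\det(\pd_1,\pd_2,\pd_3)$, $(ij)=\det(\pd_i,\pd_j,\bu)$, and
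\[
(F,G)_k=(12)^kFG,\qquad (F,G)^k=\det(\pd_1',\pd_2',\bx)^kFG,\qquad \langle F,G\rangle_k=(\pd_1\cdot\pd_2')^kFG .
\]
We use the following concomitants.
\[
\begin{array}{ll|ll}
\sigma=(f,f)_6&(0,6;2)&K=[123]^4fff&(6,0;3)\\
\tau=[123]^2(12)^2(13)^2(23)^2fff&(0,6;3)&\Theta=[123](12)^3(13)^2(23)fff&(3,6;3)\\
\sigma'=(f,K)_6&(0,6;4)&\Theta'=[123]^2(12)^2(13)fff&(6,3;3)
\end{array}
\]

Most of our test points are $f=y^2h(x,z)$ with $h$ a binary quartic, in particular
\[
g_r=x^2y^2z^2+rx^4y^2 .
\]
They are fixed by $\mathrm{diag}(t,t^{-2},t)$, so the value of a concomitant consists of covariants of $h$. These are generated by $h$, its Hessian $H$, a sextic of degree 3, and invariants $I,J$ of degrees $2,3$, see \cite{GY}. Write $h^*=h(w,-u)$ and $\Delta=(xu-yv)(xu-zw)(yv-zw)$.

\begin{lemma}\label{lem:values}
\textup{(a)} At $f=y^2h$ we have $\sigma\doteq v^2H^*$, $\tau\doteq Iv^2h^*$, $K\doteq If$ and $\sigma'\doteq I\sigma$. In particular, at $g_r$ each of $\sigma,\sigma',\tau$ is a nonzero multiple of $\psi_c=v^2(u^2w^2+crw^4)$, with $c=-2,-2,1$ respectively.

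\noindent\textup{(b)} We have $\Theta(g_0)\doteq uvw\Delta$ and $\Theta'(g_0)\doteq xyz\Delta$. The coefficient of $r\,xyz\,v^2w^4$ in $\Theta(g_r)$ is nonzero.
\end{lemma}
\begin{proof}
(a) The list of covariants gives these formulas up to possibly zero constants. Take $h=x^4+z^4$ and expand the determinants. First, $(x^4y^2,y^2z^4)_6\doteq u^2v^2w^2$. On the factors $x^4y^2,x^4y^2,y^2z^4$, the operators defining $K$ and $\tau$ reduce to $y^2$ and $v^2w^4$ times the binary transvectants $(x^4y^2,x^4y^2)_4$ and $(x^2y^2,x^2y^2)_4$. Both are nonzero.

(b) To apply an operator to monomials, multiply it by powers of the $\bx\cdot\pd_i$ until it has degree 6 in each $\pd_i$, replace $\pd_i$ by $(1,y_i,z_i)$, and extract a coefficient. Let $D=\det(1,y_i,z_i)_{i=1,2,3}$ and
\[
R=(\eta_2-\eta_1)^3(\eta_3-\eta_1)^2(\eta_3-\eta_2),\qquad \eta_i=y_i+z_i .
\]
Write $[Q]_\zeta$ for the coefficient of $(y_1y_2y_3)^2\zeta$ in $Q$. Up to nonzero constants we obtain these coefficients:
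\[
\begin{array}{l|l}
r^2x^3vw^5\text{ in }\Theta(g_r)&\sum_i[DR]_{z_i^2}=24+18+18\\[2pt]
r^2x^5yw^3\text{ in }\Theta'(g_r)&\sum_i[D^2(y_2-y_1)^2(y_3-y_1)(y_1+2y_2+3y_3)]_{z_i^2}=-6+18+18\\[2pt]
r\,xyz\,v^2w^4\text{ in }\Theta(g_r)&\sum_{i<j}[DR\,(y_3z_2+y_2z_3+y_3z_3)]_{z_i^2z_j^2}=36+42-42
\end{array}
\]
The first two monomials are the highest weight vectors of the unique $\SL_2$-components of order 8 in $\Theta(y^2h)$ and $\Theta'(y^2h)$. These components are therefore $\doteq hH$, which is nonzero at $g_0$. Finally, the stabilizer of $g_0$ forces the two values to be $uvw$ and $xyz$ times an alternating cubic in $xu,yv,zw$.
\end{proof}

The next lemma, a standard argument with tensor products (cf.\ \cite{PRV}), gives many types at once.

\begin{lemma}\label{lem:pieri}
The vector $x^2w^2\otimes x^2y^2z^2$ has a nonzero component in every summand of $V_{2,2}\otimes V_{6,0}$. These summands have the types $(2,2)$, $(3,3)$, $(4,4)$, $(4,1)$, $(5,2)$, $(6,3)$, $(6,0)$, $(7,1)$, $(8,2)$. The dual statement holds for $x^2w^2\otimes u^2v^2w^2$ in $V_{2,2}\otimes V_{0,6}$.
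\end{lemma}
\begin{proof}
By Pieri's rule the summands have highest weights $(4,2,0)+s$ with $|s|=6$ and $s_2,s_3\le2$. The subspace $x^2w^2\otimes V_{6,0}$ generates the tensor product and is stable under the Borel subgroup. So its image in a summand contains the highest weight vector. By comparing weights, that vector is the image of $x^2w^2\otimes\bx^s$, which arises from $x^2w^2\otimes x^2y^2z^2$ by raising operators.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:list}]
\emph{Step 1: tensor products.}
Let $X=\langle f,\sigma\rangle_4$, of type $(2,2;3)$. At $y^2(x^4+\epsilon z^4)$ we have $\sigma\doteq\epsilon u^2v^2w^2$ and $X\doteq\epsilon(x^2w^2+\epsilon z^2u^2)$. Lemma~\ref{lem:pieri}, applied to the lowest term of $X\otimes\sigma$, gives the nine dual types in degree 5.

Put $E=x^2u^2+y^2v^2+z^2w^2$. Differentiation gives $\langle g_r,\psi_c\rangle_4\doteq E-2(1+c)r\,x^2w^2$ modulo $\omega$. For $F\in V_{2,2}$ let $F\star f=F(\bu\times\pd,\pd)f\in V_{2,2}$. Then
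\[
E\star g_r=16E+48r\,x^2w^2,\qquad x^2w^2\star g_r=4x^2w^2 .
\]
So at $g_r$ we have $X\star f\doteq 2E+7r\,x^2w^2$ and $\langle f,\tau\rangle_4\doteq E-4r\,x^2w^2$. A linear combination $X'$ of these two concomitants has type $(2,2;4)$ and value $r\,x^2w^2$. Apply Lemma~\ref{lem:pieri} to the lowest terms of $X'\otimes f$, $(X'\star f)\otimes f$ and $X'\otimes\sigma$ at $g_r$. This gives the nine types in degrees 5 and 6, and the nine dual types in degree 6.

\emph{Step 2: Jacobians.}
Let $F$ have type $(a,b;d)$ with $0<a<6$, and be nonzero on $\Ch_3^6$. On a general line, $(F,f)_1$ is the Jacobian of the restrictions of $F$ and $f$. It vanishes only if $F^6$ is proportional to $f^a$ on that line, which is impossible when $f$ has a simple factor. So $(a+4,b+1;d+1)\in\Sigma$. From $(1,4;4)$ and $(1,7;4)$ we get $(5,5;5)$ and $(5,8;5)$.

By Lemma~\ref{lem:values}, $\sigma$ has a simple factor at a general $y^2h$ and is not proportional to $\tau$. The dual argument with $(F,\sigma)^1$ thus gives $(4,7;5)$ from $(3,3;3)$, and $(1,10;5)$ from $F=\tau$.

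\emph{Step 3: the types $(0,0)$ and $(1,1)$.}
The invariant $\langle K,\sigma\rangle_6$ of degree 5 is nonzero at $g_0$. The concomitant $(\pd_1\cdot\pd_2')^2(\pd_1'\cdot\pd_2)XX$ has type $(1,1;6)$. At $y^2(x^4+z^4)$ it is $\doteq xu+zw$, which is nonzero modulo $\omega$.

Let $T$ be the symmetric trilinear invariant $[123]^6$. As linear forms in $A\in\mathfrak{sl}_3$, the expressions $T(Af,f,K)$ and $T(Af,K,K)$ have types $(1,1;5)$ and $(1,1;7)$. For squarefree $h$ there is a curve $f=y^2h+\epsilon y^3z^3+O(\epsilon^2)$ in $\Ch_3^6$, as in Lemma~\ref{lem:noeq}. On it $K=\kappa I(h)f+\epsilon K_1+O(\epsilon^2)$ with a constant $\kappa\ne0$. Since $T(Af,f,f)=0$, the coefficients of $\epsilon$ in our two expressions are $T(Af,f,K_1)$ and $2\kappa I(h)T(Af,f,K_1)$. So it suffices to find one $h$ for which $T(Af,f,K_1)\doteq\langle AK_1,\sigma\rangle_6$ is nonzero.

Take $h=x^3z+z^4$. Then $I=0$, $\sigma\doteq v^2(w^4+8u^3w)$, and
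\[
K_1=3\,[123]^4(x^3y^2z)(x^3y^2z)(y^3z^3)=3\cdot216\cdot288\;x^2y^3z .
\]
Here only the term with $\pd_{x_1}^2\pd_{x_2}^2$ contributes. The choice $A=x\pd_y$ works.

\emph{Step 4: the types $(9,0)$ and $(0,9)$.}
We have
\begin{equation}\label{eq:nine}
\langle x^4y^2,xyz\Delta\rangle_3\ne0,\qquad (xyz\Delta,x^4y^2)_6\ne0 .
\end{equation}
The first is $96x^5y^3z$. At $\bu=(1,1,1)$ the second is $\doteq(\pd_z-\pd_y)^4(\pd_x-\pd_z)^2\,xyz\Delta=240$.

Consider $\langle\Theta,\sigma\rangle_3$, $(\Theta,\sigma)^6$ and $\langle\Theta,\sigma'\rangle_3$ at $y^2h$. If the second argument is replaced by $v^2h^*$, the result is a covariant of $h$ of degree 4 and order 6, hence zero. At $g_r$ we may therefore replace the second argument by $\psi_{-2}-\psi_1=-3r\,v^2w^4$. The duals of \eqref{eq:nine} now give $(0,9;5)$, $(9,0;5)$ and $(0,9;7)$.

Next take $f=(z^2+rx^2)(x^2+sy^2)(y^2+tz^2)\in\Ch_3^6$ and compute modulo $r^2,s^2,t^2$. This form is fixed by the simultaneous cyclic shift of $x,y,z$ and $r,s,t$, and equals $g_r$ when $s=t=0$. By Lemma~\ref{lem:values}(a) and a comparison of weights,
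\[
K=\beta f+\beta'N,\qquad N=st\,y^2z^4+tr\,z^2x^4+rs\,x^2y^4,
\]
with $\beta\in\IC[r,s,t]$ and $\beta'\in\IC$. The coefficient of $rs$ gives
\[
\beta'x^2y^4=6\,[123]^4(x^2y^2z^2)(x^4y^2)(y^4z^2).
\]
This is a nonzero multiple of $y^2$ times the binary Hessian of $x^2y^2$, so $\beta'\ne0$.

By Proposition~\ref{pro:pleth} there are no nonzero concomitants of the types $(9,0;4)$, $(0,9;4)$ and $(3,0;4)$. So we may replace $K$ by $\beta'N$ in $\langle K,\Theta'\rangle_3$, $(\Theta',K)_6$ and $\langle K,\Theta\rangle_6$. The first two are then nonzero by \eqref{eq:nine}, which gives $(9,0;6)$ and $(0,9;6)$.

\emph{Step 5: the types $(3,0)$ and $(0,3)$.}
Keep this $f$. The three terms of $N$ contribute equally to the coefficient of $rst\,xyz$ in $\langle K,\Theta\rangle_6$. By Lemma~\ref{lem:values}(b) this coefficient is nonzero, which gives $(3,0;6)$.

For $\psi\in\{\sigma,\tau,\sigma'\}$ let $\Gamma=\langle(f,K)_3,\psi\rangle_6$. Its types are $(0,3;6)$, $(0,3;7)$ and $(0,3;8)$. Since $(f,f)_3=0$, we may again replace $K$ by $\beta'N$. By weights, $\Gamma$ is then a multiple of $rst\,uvw$, and the three terms of $N$ contribute equally. The coefficient of $uvw$ in $(g_r,y^2z^4)_3$ is $\doteq y^2(z^4+9rx^2z^2)$. Pairing it with $\psi_c$ gives a nonzero multiple of $(2c+3)r$, and $c\in\{-2,1\}$. So $\Gamma\doteq rst\,uvw$. Finally $\langle f,\Gamma\rangle_3\doteq rst\,xyz$, which gives $(3,0;7)$ and $(3,0;8)$.

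\emph{Step 6: the types $(2,11;5)$ and $(0,15;6)$.}
Let $\mathcal H$ be the Hessian determinant of $f$. We use $(\mathcal H,f^2)_{11}$ and $(\mathcal H,(f,(f,f)_2)_1)_{12}$. Take $f=(y^2+z^2)g(x,y)$ and restrict to the line $z=0$. There the transvectants become binary ones, $f$ becomes $F=y^2g$, and $\mathcal H\doteq g\,(F,F)_2$.

For $g=x^3y$ the first concomitant is $\doteq(x^7y^5,x^6y^6)_{11}$, which has a single nonzero term. For the second, take $g=x^4+sxy^3+ty^4$ modulo $s^2,t^2$ and put $x=1$. Then $(F,F)_2\doteq y^2-4sy^5-9ty^6$, so
\[
\mathcal H\doteq y^2-3sy^5-8ty^6-13st\,y^9,\qquad (F,(F,F)_2)_1\doteq y^3+21sy^6+54ty^7-27st\,y^{10}.
\]
The twelfth transvectant pairs $y^i$ with $y^{12-i}$ with the factor $(-1)^i/\binom{12}i$. So the coefficient of $st$ is
\[
-\tfrac{27}{66}+\tfrac{162}{792}-\tfrac{168}{924}+\tfrac{13}{220}=-\tfrac{18}{55}\ne0 .
\]
The last triple, $(21,0;6)$, was obtained in Lemma~\ref{lem:tails}.
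\end{proof}

\end{document}
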